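\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}

\title{Cayley sum graphs without large holes and large non-sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a fixed prime, $\Gamma=\FF_q^d$ and $n=|\Gamma|$. For every $t\le n$ we construct a set of $t$ elements of $\Gamma$ that meets $A+B$ whenever
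$$
|A|,|B|>\frac nt\,(\log n)^{O(1)}.
$$
This proves a conjecture of Alon from 2007 for these groups. For odd $q$, it follows that the least number of elements whose removal from $\Gamma$ leaves a non-sumset is $\widetilde\Theta(n^{1/2})$, which is the case $k=2$ of a conjecture of Chae and Lee for these groups. The main ingredient is a family of only $d^{O(1)}$ linear maps $\FF_q^d\to\FF_q^m$ such that every set of size $q^m$ has an image of density $d^{-O(1)}$ under one of them. We obtain it from a sorting network that acts on entropy. Separately, we extend the bound of Alon and Pham for random Cayley sum graphs to all finite groups and Latin squares.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about sumsets is how small a set can be if it meets all the large ones. For subsets $A,B$ of an abelian group $\Gamma$, write $A+B=\{a+b:a\in A,\ b\in B\}$, and let $kA=A+\dots+A$ be the \emph{$k$-fold sumset} of $A$. Let $f_k(\Gamma)$ be the largest integer $f$ such that deleting any $f$ or fewer elements from $\Gamma$ leaves a $k$-fold sumset. Throughout, $n=|\Gamma|$, and a tilde hides factors polynomial in $\log n$.

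Green asked for the order of $f_2(\ZZ_p)$; see~\cite{A07}. Alon~\cite{A07} placed it between $\widetilde\Omega(p^{1/2})$ and $\widetilde O(p^{2/3})$, and Alon and Pham~\cite{AP} lowered the upper exponent to $3/5$ in every finite abelian group. Chae and Lee extended the two bounds to all $k$.

\begin{theorem}[Alon~\cite{A07}, Alon--Pham~\cite{AP}, Chae--Lee~\cite{CL}]\label{thm:prev}
For fixed $k\ge2$, every finite abelian group satisfies $f_k(\Gamma)\le\widetilde O(n^{(2k-1)/(4k-3)})$. If $\gcd(k,n)=1$, then $f_k(\Gamma)\ge\widetilde\Omega(n^{1/k})$.
\end{theorem}

Chae and Lee conjectured that the lower bound is correct up to a power of $\log n$. We prove this for $k=2$ in vector spaces over a fixed prime field. All implied constants and logarithmic exponents below may depend on the field.

\begin{theorem}\label{thm:main}
Let $q$ be a prime and $\Gamma=\FF_q^d$. Then $f_k(\Gamma)\le\widetilde O(n^{1/2})$, uniformly in $k\ge2$. In particular, for odd $q$,
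$$
f_2(\Gamma)=\widetilde\Theta\left(n^{1/2}\right).
$$
\end{theorem}

The upper bounds above all come from \emph{Cayley sum graphs}. The graph $\Cay^+(\Gamma;S)$ has vertex set $\Gamma$, and $a$ is adjacent to $b$ if $a+b\in S$. Its \emph{bipartite hole number} $\alpha_2$ is the largest common size of two sets $A,B$ with $(A+B)\cap S=\emptyset$. The independence number is at most $2\alpha_2+1$, whether or not loops are counted. If $|S|=t$, then $\alpha_2\ge\lfloor n/(t+1)\rfloor$, since $B$ may be any set disjoint from $S-A$. Alon proposed that a bound of this order can nearly be attained.

\begin{conjecture}[Alon~\cite{A07}]\label{conj:alon}
For every abelian group $\Gamma$ of odd order $n$ and every $1\le t\le n$, some Cayley sum graph of $\Gamma$ with $t$ generators has independence number $\widetilde O(n/t)$.
\end{conjecture}

Random generators are expected to achieve this~\cite{A13,AP}, but the known bound for them is polynomially weaker. A \emph{$p$-random} set contains each element independently with probability $p$.

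\begin{theorem}[Alon--Pham~\cite{AP}, Chae--Lee~\cite{CL}]\label{thm:AP}
If $S$ is a $p$-random subset of a finite abelian group $\Gamma$ and $p\le1/2$, then $\alpha_2(\Cay^+(\Gamma;S))\le\widetilde O(p^{-3/2})$ with high probability.
\end{theorem}

We prove Conjecture~\ref{conj:alon} for vector spaces, in its bipartite form and including characteristic two. Our generating sets are built from affine subspaces.

\begin{theorem}\label{thm:hole}
For every prime $q$ there is $C$ such that the following holds. If $d\ge2$, $\Gamma=\FF_q^d$ and $1\le t\le n$, then there is $S\subseteq\Gamma$ with $|S|=t$ and
$$
\alpha_2(\Cay^+(\Gamma;S))\le d^{C}\,\frac nt .
$$
\end{theorem}

Both results follow from a projection theorem. A random linear map to $\FF_q^m$ sends a given set of size $q^m$ onto a dense set. We show that polynomially many fixed maps do almost as well for all sets at once.

\begin{theorem}\label{thm:proj}
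For every prime $q$ there is $C$ such that the following holds. For all $d\ge2$ and $0\le m\le d$, there is a family $\calL$ of at most $d^C$ linear maps $\FF_q^d\to\FF_q^m$ such that, for any two sets $A,B\subseteq\FF_q^d$ of size $q^m$, some $L\in\calL$ satisfies
$$
|L(A)|\ge d^{-C}q^m\qquad\text{and}\qquad|L(B)|\ge d^{-C}q^m .
$$
\end{theorem}

We do not improve the exponent $3/2$ for random generators. We do show, by a short independent argument, that it needs no algebraic structure. For general groups the bounds of~\cite{A13,CFPY} have exponent at least $2$.

\begin{theorem}\label{thm:latin}
There is an absolute constant $C$ such that the following holds. Let $S$ be a $p$-random set of symbols of a Latin square of order $n$. With high probability, every $s\times s$ subarray with $s\ge Cp^{-3/2}(\ln n)^{9/2}$ contains a symbol of $S$. In particular, Theorem~\ref{thm:AP} holds in every finite group.
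\end{theorem}

\paragraph{Remark.} In the language of pseudorandomness, Theorem~\ref{thm:proj} gives a linear disperser with logarithmic seed and logarithmic entropy loss. Using such objects to beat eigenvalue bounds is an idea of Wigderson and Zuckerman~\cite{WZ}. The dispersers of Ta-Shma, Umans and Zuckerman~\cite{TUZ} have logarithmic seed and loss, but they are not linear, and linearity is what yields a Cayley graph. The linear extractors of Raz, Reingold and Vadhan~\cite{RRV}, which refine Trevisan's construction, give the conclusion of Theorem~\ref{thm:proj} over $\FF_2$ with $\exp(O(\log^3d))$ maps. The point here is that polynomially many maps suffice, as Conjecture~\ref{conj:alon} requires.

\paragraph{Organization.} Section~\ref{sec:pre} collects our tools and describes the approach. In Section~\ref{sec:move} we show how to move entropy using a bounded number of random choices. In Section~\ref{sec:sort} we assemble these moves into a network and prove Theorems~\ref{thm:proj}, \ref{thm:hole} and~\ref{thm:main}. Section~\ref{sec:latin} proves Theorem~\ref{thm:latin}.

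\section{Preliminaries}\label{sec:pre}

Fix a prime $q$ and write $\FF=\FF_q$. Logarithms and entropies are to base $q$ unless indicated otherwise. The letter $C$ denotes constants depending only on $q$, which may change from line to line.

\subsection{Entropy and concentration}

We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy. We use the chain rule, the nonnegativity of $\KL$ and Pinsker's inequality. We also use Shearer's inequality~\cite{CGFS}: if every coordinate of a random vector $\mathbf x$ lies in $r$ of the index sets $J_1,\dots,J_j$, then $\sum_iH(\mathbf x_{J_i})\ge rH(\mathbf x)$. The same holds conditionally on another random variable.

The usual proof of the Chernoff bound gives the following form of it.

\begin{lemma}\label{lem:chernoff}
Let $Y_1,\dots,Y_R\in[0,b]$ be adapted to a filtration, and suppose that each has conditional expectation at least $\mu/R$ given the past. Then for $0<\tau<\mu$,
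$$
\PP\Big[\sum_iY_i\le\mu-\tau\Big]\le\exp\left(-\frac{\tau^2}{2b\mu}\right).
$$
\end{lemma}

\subsection{Monotone expanders}

A \emph{monotone matching} on $[N]$ is a set of pairs $(i_1,j_1),\dots,(i_r,j_r)\in[N]^2$ with $i_1<\dots<i_r$ and $j_1<\dots<j_r$. The only deep result we use is the following.

\begin{theorem}[Bourgain--Yehudayoff~\cite{BY}]\label{thm:BY}
There are absolute constants $D$ and $c_0>0$ such that, for every $N$, there are monotone matchings $\pi_1,\dots,\pi_D$ on $[N]$ with the following property. For every $S\subseteq[N]$ with $|S|\le N/2$, at least $(1+c_0)|S|$ indices $j$ satisfy $(i,j)\in\pi_1\cup\dots\cup\pi_D$ for some $i\in S$.
\end{theorem}

Bounded values of $N$ are included by enlarging $D$. Applying the theorem to a set or its complement, we see that every $\chi\in\{0,1\}^N$ with $|\chi|$ ones satisfies
\begin{equation}\label{eq:cut}
\sum_{r=1}^D\ \sum_{(i,j)\in\pi_r}|\chi_i-\chi_j|\ge c_0\min\{|\chi|,N-|\chi|\}.
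\end{equation}

\subsection{Approach}

The proofs in~\cite{AP,CL} find a small family of sets such that every sumset contains a member, and then take a union bound. We instead look for a quotient in which both summands are dense. There a Fourier estimate is enough.

Reveal the coordinates of a random point of $A$ one at a time. Some of them carry new entropy and others do not. Theorem~\ref{thm:proj} asks for a linear change of coordinates that moves almost all the entropy to the first $m$ positions, and this resembles sorting a string of zeros and ones. We halve the amount of misplaced entropy in each of $O(\log d)$ rounds. To end with polynomially many maps, we can afford only boundedly many choices per round.

With so few choices a round must make errors proportional to the amount of entropy it moves. Following the idea of the sorting network of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, later rounds carry these errors back towards position $m$. This is done at all distances simultaneously and with the same random seed.

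The basic move combines Theorem~\ref{thm:BY} with the polarization step $(\xi,\zeta)\mapsto\xi+\zeta$ of Ar\i kan~\cite{Ar}. Dvir and Shpilka~\cite{DS} used monotone maps in this way for subspaces. Li and Zhong~\cite{LZ} constructed linear condensers with boundedly many outputs for general sources, using dimension expanders and the polynomial Freiman--Ruzsa theorem. Lemma~\ref{lem:split} is a relative of their result that also covers very dense sets.

\section{Moving entropy with a bounded seed}\label{sec:move}

\subsection{A splitting inequality}

We begin with a single pair of coordinates.

\begin{lemma}\label{lem:local}
For $\FF$-valued random variables $\xi,\zeta$, put $J=I(\xi;\zeta)+I(\xi;\xi+\zeta)+I(\zeta;\xi+\zeta)$. Then
$$
|H(\xi)-H(\zeta)|\le J\qquad\text{and}\qquad\min\{H(\xi),1-H(\xi)\}\le CJ.
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Any two of $\xi,\zeta,\xi+\zeta$ determine the third. Hence $I(\xi;\xi+\zeta)-I(\zeta;\xi+\zeta)=H(\xi)-H(\zeta)$, which gives the first bound, and
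$$
J=2\big(H(\xi)+H(\zeta)+H(\xi+\zeta)\big)-3H(\xi,\zeta).
$$
If $J=0$, the variables are independent, they have equal entropy, and the law of $\xi$ is invariant under differences of possible values of $\zeta$. As $q$ is prime, $(\xi,\zeta)$ is then constant or uniform on $\FF^2$. By compactness, it suffices to prove the second bound near these laws.

Suppose that one point has probability $1-\varepsilon$, with $\varepsilon\to0$. Then $H(\xi,\zeta)=(1+o(1))\varepsilon\log(1/\varepsilon)$. Every other point differs from this one in at least two of the three variables, so their entropies sum to at least $2\varepsilon\log(1/\varepsilon)$. Thus $J\ge(1-o(1))H(\xi,\zeta)$.

Suppose instead that the law has density $1+\varphi$ with $\varphi\to0$. Then $\delta=2-H(\xi,\zeta)$ equals $(1+o(1))\|\varphi\|_2^2/(2\ln q)$. The quantities $1-H(\xi)$, $1-H(\zeta)$ and $1-H(\xi+\zeta)$ have the same form, with $\varphi$ replaced by three mutually orthogonal projections of $\varphi$. Their sum is therefore at most $(1+o(1))\delta$, and $J\ge(1-o(1))\delta$. Since $\delta\ge1-H(\xi)$, this completes the proof.
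\end{proof}

Write vectors of $\FF^{2N}$ as $(\mathbf a,\mathbf b)$ with $\mathbf a,\mathbf b\in\FF^N$. For a monotone matching $\pi$, obtain $\mathbf a^\pi$ from $\mathbf a$ by replacing $a_i$ with $a_i+b_j$ for every $(i,j)\in\pi$. Obtain $\mathbf b^\pi$ from $\mathbf b$ by replacing $b_j$ with $a_i+b_j$. Let $\pi_0=\{(i,i):i\in[N]\}$. The \emph{splittings} are the $3(D+1)$ invertible linear maps, counted with multiplicity, that send $(\mathbf a,\mathbf b)$ to
$$
(\mathbf a,\mathbf b),\qquad(\mathbf a^\pi,\mathbf b),\qquad(\mathbf a,\mathbf b^\pi),\qquad\text{for }\pi=\pi_0,\dots,\pi_D.
$$

\begin{lemma}\label{lem:split}
Let $(\mathbf a,\mathbf b)$ be uniform on a subset of $\FF^{2N}$ of size $q^h$, where $h\ge0$ is real. Let $\kappa$ be the sum, over all splittings, of the mutual information between the two halves. Then
$$
h(2N-h)\le CN(\kappa+1).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
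Let $\alpha_i$ be the conditional law of $a_i$ given $a_1,\dots,a_{i-1}$, and define $\beta_j$ likewise for $\mathbf b$. These are random probability measures. Let $\chi_i$ and $\psi_j$ be the indicators of $H(\alpha_i)\ge1/2$ and $H(\beta_j)\ge1/2$.

Fix one of the matchings $\pi$. Since it is monotone, we can reveal the coordinates in steps so that each half is revealed in increasing order and each matched pair is revealed in one step. For $e=(i,j)\in\pi$, let $\nu_e$ be the conditional law of $(a_i,b_j)$ given the earlier steps, with marginals $\nu_e',\nu_e''$. Put
$$
\Lambda_e=J(\nu_e)+\KL(\nu_e'\,\|\,\alpha_i)+\KL(\nu_e''\,\|\,\beta_j).
$$
The chain rule writes $I(\mathbf a;\mathbf b)$ as an expected sum of nonnegative terms, one for each step. The term for $e$ is
$$
\KL(\nu_e\,\|\,\alpha_i\otimes\beta_j)=I_{\nu_e}(a_i;b_j)+\KL(\nu_e'\,\|\,\alpha_i)+\KL(\nu_e''\,\|\,\beta_j).
$$
The other two splittings for $\pi$ generate the same filtration. Their terms for $e$ are at least $I_{\nu_e}(a_i+b_j;b_j)$ and $I_{\nu_e}(a_i;a_i+b_j)$. Therefore
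\begin{equation}\label{eq:Lambda}
\EE\sum_{e\in\pi}\Lambda_e\le\kappa.
\end{equation}

We claim that
\begin{equation}\label{eq:round}
|H(\nu_e')-\chi_i|+|H(\nu_e'')-\psi_j|+|\chi_i-\psi_j|\le C\Lambda_e.
\end{equation}
Put $u=H(\nu'_e)$. If $|u-\chi_i|\le3/4$, then $|u-\chi_i|\le3\min\{u,1-u\}\le C\Lambda_e$ by Lemma~\ref{lem:local}. Otherwise $|u-H(\alpha_i)|\ge1/4$, and $\KL(\nu_e'\|\alpha_i)$ is bounded below by Pinsker's inequality and the uniform continuity of entropy. The second term is treated in the same way. The third is then bounded using the first part of Lemma~\ref{lem:local}.

By \eqref{eq:Lambda} and \eqref{eq:round} for $\pi_0$, we have $\EE\sum_j|\chi_j-\psi_j|\le C\kappa$. Using the other matchings as well, the left side of \eqref{eq:cut} has expectation at most $C\kappa$. Hence $\EE\min\{|\chi|,N-|\chi|\}\le C\kappa$.

Now use the filtration for $\pi_0$ and put $Z=\sum_{e\in\pi_0}H(\nu_e)$. As $H(\nu_e)$ differs from $H(\nu_e')+H(\nu_e'')$ by at most $\Lambda_e$, we have $\EE\big|Z-2|\chi|\big|\le C\kappa$. It follows that $\EE\min\{Z,2N-Z\}\le C\kappa$.

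Finally, $-\sum_i\log\nu_{(i,i)}(a_i,b_i)$ is identically $h$, because $(\mathbf a,\mathbf b)$ is uniform on its support. Thus $h-Z$ is a sum of $N$ martingale differences of bounded variance. So $\EE Z=h$, $\operatorname{Var}Z\le CN$, and
$$
h(2N-h)=\EE[Z(2N-Z)]+\operatorname{Var}Z\le2N\,\EE\min\{Z,2N-Z\}+CN\le CN(\kappa+1).\qedhere
$$
\end{proof}

We next restate this in terms of subspaces. Expectations over a list are uniform.

\begin{lemma}\label{lem:window}
There is $c=c(q)\in(0,1/2]$ such that the following holds. Let $V\le U$ be vector spaces with $\dim U/V=jz$, where $j\ge3$ and $z\ge2$ is even. For each $\ell\in\{1,j-1\}$ there is a list $\calW_\ell(U,V)$ of $6(D+1)j$ subspaces, each containing $V$ and of codimension $\ell z$ in $U$, with the following property. If $\mathbf x$ is uniform on a nonempty subset of $U/V$ and $\rho=H(\mathbf x)/(jz)$, then
$$
\EE_{W\in\calW_\ell(U,V)}H(\mathbf x\bmod W)\ge z\big(\ell\rho+2c\rho(1-\rho)\big)-C.
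$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Identify $U/V$ with $\FF^{2N}$, where $N=jz/2$. Choose a splitting and one of its halves, cut that half into $j$ blocks of length $z/2$, and choose two cyclically consecutive blocks. Let $\mathbf x'$ consist of these $z$ coordinates and $\mathbf x''$ of all the other coordinates of the splitting. The lists $\calW_1$ and $\calW_{j-1}$ consist of the kernels in $U$ of $\mathbf x\mapsto\mathbf x'$ and $\mathbf x\mapsto\mathbf x''$, respectively.

Put $h=H(\mathbf x)$, and fix a splitting whose halves have mutual information $I$. The entropies of the halves sum to $h+I$, and their entropies conditional on each other sum to $h-I$. By Shearer's inequality and its conditional form,
$$
\EE H(\mathbf x')\ge\frac{h+I}j,\qquad\EE H(\mathbf x'')\ge h-\frac{h-I}j .
$$
By Lemma~\ref{lem:split}, the average of $I$ over the splittings is at least $2cjz\rho(1-\rho)-C$ for a suitable $c$. This completes the proof.
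\end{proof}

\subsection{From entropy to individual points}

For a subset $Y$ of a finite vector space $E$, a point $x\in Y$ and a subspace $W$, put
$$
F_x(W)=\log|Y\cap(x+W)|,\qquad F_x^*(W)=F_x(W)-\dim W.
$$
We show that for most $x$ the function $F_x$ obeys the inequality of Lemma~\ref{lem:window}, with a bounded error.

\begin{definition}
A \emph{profile} is a real function $F$ on the subspaces of $E$ such that $0\le F(U)-F(V)\le\dim U/V$ whenever $V\le U$. Let $z$ be given and $\dim U/V=jz$, and put $\rho=(F(U)-F(V))/(jz)$. The profile is \emph{$s$-mixing at $(U,V)$} if
$$
F(U)-\EE_{W\in\calW_\ell(U,V)}F(W)\ge z\big(\ell\rho+c\rho(1-\rho)\big)-s\qquad\text{for }\ell=1,j-1.
$$
\end{definition}

\begin{lemma}\label{lem:typical}
For all $T$ and $\gamma>0$ there is $s$ such that the following holds. Let $z\ge2$ be even, let $\calU$ be a family of at most $T$ subspaces of $E$, and let $Y\subseteq E$. For all but $\gamma|Y|$ points $x\in Y$ there is a profile $F$ with $|F-F_x|\le s$ on $\calU$ that is $s$-mixing at every pair $V\le U$ in $\calU$ with $\dim U/V\in\{3z,4z,\dots,Tz\}$.
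\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Add to $\calU$ all members of the lists $\calW_\ell(U,V)$ for these pairs. This gives a family $\calU'$ whose size is bounded in terms of $T$. Let $\tau$ be large in terms of $T$ and $\gamma$, and put $\delta(U,V)=\dim U/(U\cap V)$.

Each coset of $U$ splits into $q^{\delta(U,V)}$ cosets of $U\cap V$. Hence all but a $q^{-\tau}$ fraction of $x\in Y$ satisfy
$$
F_x(U)\le F_x(U\cap V)+\delta(U,V)+\tau\le F_x(V)+\delta(U,V)+\tau.
$$
Discard the points for which this fails for some $U,V\in\calU'$. For the others, define
$$
F(W)=\min_{V\in\calU'}\big(F_x(V)+\delta(W,V)\big).
$$
This is a minimum of profiles, hence a profile, and $F_x-\tau\le F\le F_x$ on $\calU'$.

Fix a pair $(U,V)$ with $\dim U/V=jz$, a value of $\ell$, and a coset of $U$ meeting $Y$. Translate this coset to $U$, and let $\mu$ be the law of $y=x\bmod V$ for a uniform point $x$ of $Y$ in it. For $V\le W\le U$, put $h_W(y)=-\log\mu(y+W)$, which equals $F_x(U)-F_x(W)$. For $0\le i\le jz$ put
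$$
Q(i)=cz\cdot\frac i{jz}\Big(1-\frac i{jz}\Big),\qquad G(i)=\frac{\ell i}j+Q(i).
$$
Both $G$ and $G+Q$ are nondecreasing and $1$-Lipschitz. Let $i(y)=\min\{\lfloor h_V(y)\rfloor,jz\}$, and let $B_i$ be the set of $y$ in the support of $\mu$ with $i(y)=i$ and $\EE_Wh_W(y)<G(i)-\tau$.

Suppose that $\mu(B_i)=q^{-b}>0$, and let $\mathbf x$ be uniform on $B_i$. Every point of $B_i$ has measure at most $q^{-i}$, so $H(\mathbf x)\ge i-b$. By the nonnegativity of $\KL$, we have $\EE h_W(\mathbf x)\ge H(\mathbf x\bmod W)$. Lemma~\ref{lem:window} now gives
$$
G(i)-\tau\ge(G+Q)(H(\mathbf x))-C\ge G(i)+Q(i)-b-C.
$$
Thus $\mu(B_i)\le q^{C-\tau-Q(i)}$. Since $Q(i)\ge c\min\{i,jz-i\}/(2T)$, the union of the $B_i$ has measure $O_T(q^{-\tau})$, uniformly in $z$.

Discard the corresponding points $x$ for every pair, every $\ell$ and every coset. In total at most $\gamma|Y|$ points are discarded. For each remaining point, $i(y)$ is within $\tau+1$ of $F(U)-F(V)$, and $h_W(y)$ is within $\tau$ of $F(U)-F(W)$. The lemma follows with $s=3\tau+1$.
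\end{proof}

\subsection{Choosing an intermediate subspace}

The next lemma amplifies the small gain in Lemma~\ref{lem:window}. It provides $w$ linear forms that either take almost full entropy from a set or take almost all the entropy it has, together with a dual statement.

\begin{lemma}\label{lem:select}
For every $\eta\in(0,1)$ there are $s\ge1$ and a finite set $\Omega$ such that the following holds. Let $w\ge s$ be a power of two, and let $V\le U\le E$ satisfy $\dim U/V\in\{3w,4w\}$. There are subspaces $W^+$ and $W^-$ between $V$ and $U$, depending on a seed $\omega\in\Omega$, with
$$
\dim U/W^+=\dim W^-/V=w
$$
and the following property. For every nonempty $Y\subseteq E$ and independent uniform $x\in Y$ and $\omega\in\Omega$, each of the inequalities
\begin{align}
F_x(W^+)&\le\max\big\{F_x(U)-(1-\eta)w,\ \eta F_x(U)+(1-\eta)F_x(V)\big\}+s,\label{eq:plus}\\
F^*_x(W^-)&\le\max\big\{F^*_x(V)-(1-\eta)w,\ \eta F^*_x(V)+(1-\eta)F^*_x(U)\big\}+s\label{eq:minus}
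\end{align}
holds with probability at least $1-\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Put $\varepsilon=\eta/3$. Choose $K\ge1$ with $\exp(-\varepsilon^2K/10)\le\eta/2$ and $4\ln(1/\varepsilon)\le\varepsilon K$. Let $M\ge8K/c$ be a power of two. Define
$$
u_M=1,\qquad u_j=\min\Big\{K,\ u_{j-1}\Big(1+\frac c{2j}\Big)\Big\}\quad(j>M).
$$
Since the harmonic series diverges, there is a power of two $R\ge K$ such that $u_j=K$ for all $j\ge2RM$. We require $s\ge2RM$, so that $z=w/(RM)$ is an even integer.

We construct $U=U_0\ge U_1\ge\dots\ge U_R=W^+$, each of codimension $Mz$ in the previous one. Given $U_{i-1}$, write $\dim U_{i-1}/V=Jz$, where $2RM\le J\le4RM$. Put $V_J=V$. For $j=J,\dots,M+1$, choose $V_{j-1}$ uniformly from $\calW_{j-1}(U_{i-1},V_j)$. Finally put $U_i=V_M$.

This process makes boundedly many choices from lists of bounded length. It can therefore be driven by a uniform element of a fixed finite set $\Omega$, and the family $\calU$ of all subspaces that can occur in it has bounded size. Apply Lemma~\ref{lem:typical} to $\calU$ with $\gamma=\eta/2$ and $T\ge4RM$, and call the resulting constant $s_0$. Fix a point $x$ that is not exceptional, together with its profile $F$. All probabilities below refer to $\omega$.

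Put $h_i=F(U_i)-F(V)$, $\lambda=4w/K$ and $s_1=8RM^2s_0$.

\begin{claim}\label{clm:gain}
Conditionally on the choices that determine $U_{i-1}$,
$$
\EE[h_{i-1}-h_i]\ge\frac wR\cdot\frac{h_{i-1}}{h_{i-1}+\lambda}-s_1.
$$
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:gain}]
Put $\rho_j=(F(U_{i-1})-F(V_j))/(jz)\in[0,1]$ and $\sigma=s_0/z$. Condition on $V_j$ and write $\rho=\rho_j$. Then
$$
\Delta:=\rho_{j-1}-\rho=\frac{\rho-r}{j-1},\qquad\text{where }r=\frac{F(V_{j-1})-F(V_j)}z\in[0,1].
$$
The mixing property says that $\mu:=\EE[\rho-r]+\sigma\ge c\rho(1-\rho)$. Using $r^2\le r$, we get
$$
\EE(\rho-r)^2\le\rho(1-\rho)+|\EE[\rho-r]|\le2\mu/c+\sigma.
$$

For $u\ge1$ let $\phi_u(\rho)=u\rho/(1+(u-1)\rho)$. On $[0,1]$ we have $0<\phi_u'\le u$ and $|\phi_u''|\le2u\phi_u'$. Moreover, $\phi_u$ is nondecreasing and concave in $u$, and $u\,\partial_u\phi_u=\rho(1-\rho)\phi_u'$.

Take $u=u_{j-1}$, so that $j-1\ge8u/c$. Then $\phi_u'$ changes by a factor of at most $2$ between $\rho$ and $\rho+\Delta$. By Taylor's formula,
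\begin{align*}
\EE\phi_u(\rho_{j-1})&\ge\phi_u(\rho)+\phi_u'(\rho)\,\EE[\Delta-2u\Delta^2]
\ge\phi_u(\rho)+\frac{\phi_u'(\rho)}{j-1}\Big(\frac\mu2-2\sigma\Big)\\
&\ge\phi_u(\rho)+\frac c{2j}\rho(1-\rho)\phi_u'(\rho)-2\sigma\ge\phi_{u_j}(\rho)-2\sigma.
\end{align*}
Iterating gives $\EE\rho_M\ge\phi_K(\rho_J)-2J\sigma$. Now $h_{i-1}-h_i=Mz\rho_M$ and $Mz=w/R$. Also $\rho_J\ge h_{i-1}/(4w)$, so $\phi_K(\rho_J)\ge h_{i-1}/(h_{i-1}+\lambda)$. This proves the claim.
\end{proof}

We show that, with probability at least $1-\eta/2$,
\begin{equation}\label{eq:capture}
h_0-h_R\ge(1-\eta)\min\{w,h_0\}-8Rs_1/\varepsilon^2.
\end{equation}
We may assume that $h_0\ge8Rs_1/\varepsilon^2$. Define
$$
Y_i=(h_{i-1}-h_i)\Big(1+\frac\lambda{h_{i-1}}\Big)\quad\text{if }h_{i-1}>\varepsilon h_0,\qquad Y_i=\frac wR\quad\text{otherwise.}
$$
Since $F$ is a profile, $0\le Y_i\le w/R+\lambda\le5w/K$. In the first case, Claim~\ref{clm:gain} shows that the conditional expectation of $Y_i$ is at least $w/R-8ws_1/h_{i-1}\ge(1-\varepsilon)w/R$. By Lemma~\ref{lem:chernoff}, we have $\sum_iY_i\ge(1-2\varepsilon)w$ with probability at least $1-\eta/2$.

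Suppose that this event holds. If $h_R\le\varepsilon h_0$, then \eqref{eq:capture} is clear. Otherwise
$$
(1-2\varepsilon)w\le\sum_iY_i\le h_0-h_R+\lambda\ln(h_0/h_R)\le h_0-h_R+\varepsilon w,
$$
and \eqref{eq:capture} holds again. Replacing $F$ by $F_x$ in \eqref{eq:capture} gives \eqref{eq:plus} for a suitable $s$.

For \eqref{eq:minus}, reverse all inclusions and replace $F$ by $F^*(W)=F(W)-\dim W$. For $V\le U$ we have $0\le F^*(V)-F^*(U)\le\dim U/V$, and the ratio $\rho$ becomes $1-\rho$. The mixing inequality is equivalent to
$$
F^*(V)-\EE_{W\in\calW_\ell(U,V)}F^*(W)\ge z\big((j-\ell)(1-\rho)+c\rho(1-\rho)\big)-s_0 .
$$
These are the same hypotheses in the reversed order, with $\calW_1$ playing the role of $\calW_{j-1}$. The argument above used nothing else, so it produces $W^-$. This completes the proof.
\end{proof}

\section{A sorting network for entropy}\label{sec:sort}

\subsection{The network}

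Fix $\eta=2^{-17}$, and take $s$ and $\Omega$ from Lemma~\ref{lem:select}. Let $N\ge2$ be a power of two and $E=\FF^{2N}$.

\begin{definition}
For a power of two $w\le N$, a \emph{$w$-chain} is a nested family of subspaces $V_j\le E$ with $\dim V_j=N-j$, indexed by the numbers $j\in\{\pm w,\pm4w,\pm16w,\dots\}$ with $|j|\le N$. For a set $X\subseteq E$ with $|X|\le q^N$, the \emph{excess} of $x\in X$ at $j$ is
$$
e_j(x)=\log|X\cap(x+V_j)|-\max\{-j,0\}.
$$
\end{definition}

In the notation of Section~\ref{sec:move} with $Y=X$, we have $e_j=F_x(V_j)$ for $j>0$ and $e_j=F_x^*(V_j)+N$ for $j<0$. Given a threshold $\theta\ge0$, put
$$
P_j=\sum_{x\in X}\max\{e_j(x)-\theta,0\},\qquad\Phi=w^{-9}\sum_j|j|^8P_j .
$$
Note that $P_{\pm N}=0$, and that deleting points from $X$ does not increase any excess or any $P_j$.

We use two random operations on a $w$-chain. Both replace $\theta$ by $\theta'=\theta+2s+2$.

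\begin{itemize}
\item \emph{Widening} produces a $2w$-chain. For each positive index $a$ with $4a\le N$, let $V_{2a}$ be the subspace $W^+$ between $V_{4a}$ and $V_a$. Let $V_{-2a}$ be the subspace $W^-$ between $V_{-a}$ and $V_{-4a}$. Here Lemma~\ref{lem:select} is applied with parameter $a$, and \emph{all these choices use the same seed}. If $\pm N$ are among the new indices, put $V_{-N}=E$ and $V_N=0$. The old subspaces are dropped.
\item \emph{Narrowing} produces a $(w/2)$-chain. It makes the same choices and two more, both with parameter $w/2$. First, $V_{-w/2}$ is the subspace $W^+$ between $V_w$ and $V_{-w}$. Then, with an independent seed, $V_{w/2}$ is the subspace $W^-$ between $V_w$ and $V_{-w/2}$.
\end{itemize}

The chains depend only on the seeds. For the analysis we also delete points from $X$. Before each operation we \emph{trim} $X$ by deleting every $x$ with $e_j(x)>\theta+|j|/2$ for some $j$. This removes at most $\sum_j2P_j/|j|\le2\Phi$ points. In a narrowing we then delete the points at which \eqref{eq:plus} or \eqref{eq:minus} fails for the two additional choices, with $Y$ the trimmed set. In expectation this removes at most $2\eta|X|$ points.

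\begin{lemma}\label{lem:step}
Suppose that all parameters used in an operation are at least $s$, and let $\Phi'$ be the new potential. Then $\EE\Phi'\le2^{-14}\Phi$ for a widening, and $\EE\Phi'\le16\Phi+4\eta|X|$ for a narrowing.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We may assume that $X$ has been trimmed. Primes denote the new quantities.

\begin{claim}\label{clm:side}
If $j$ and $4j$ are old indices, then $\EE P'_{2j}\le4P_{4j}+8\eta P_j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:side}]
We may ignore the further deletions. Let $n_i(v)$ be the number of $x\in X$ with $e_i(x)>\theta+v$. Fix $v>0$ and put $Y=\{x\in X:e_j(x)>\theta+v\}$. Write $e^Y$ for excesses computed in $Y$, so that $e^Y\le e$. By \eqref{eq:plus} if $j>0$, and by \eqref{eq:minus} if $j<0$,
\begin{equation}\label{eq:side}
e^Y_{2j}(x)\le\max\big\{e_j(x)-|j|/2,\ \eta e_j(x)+(1-\eta)e_{4j}(x)\big\}+s
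\end{equation}
holds for all but an expected $\eta|Y|$ points of $Y$. Let $Z$ be the set of $x\in Y$ for which \eqref{eq:side} fails, or $e_{4j}(x)>\theta+v$, or $e_j(x)>\theta+v/\eta$. Then
$$
\EE|Z|\le\eta\,n_j(v)+n_{4j}(v)+n_j(v/\eta).
$$
As $X$ is trimmed, every $x\in Y\setminus Z$ has $e^Y_{2j}(x)\le\theta+2v+s$.

Put $\Lambda=q^{\max\{-2j,0\}}$ and consider a coset of $V_{2j}$. By the last sentence, it contains at most $q^{\theta+2v+s}\Lambda$ points of $Y\setminus Z$. It also contains at most $q^{\theta+v}\Lambda$ points of $X\setminus Y$. Indeed, for $j>0$ it lies in a single coset of $V_j$. For $j<0$ it is a union of $q^{|j|}$ cosets of $V_j$, each with at most $q^{\theta+v+|j|}$ such points.

So the coset contains at most $\frac12q^{\theta'+2v}\Lambda$ points of $X\setminus Z$. If its points have $e_{2j}>\theta'+2v$, then at least half of them lie in $Z$. Thus at most $2|Z|$ points of $X$ have $e_{2j}>\theta'+2v$. Taking expectations and integrating over $v>0$ gives $\frac12\EE P'_{2j}\le2(P_{4j}+2\eta P_j)$, as claimed.
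\end{proof}

Now consider the two additional choices in a narrowing. Let $x$ be a surviving point, and put $\bar e=\max\{e_{-w}(x),e_w(x)\}$. We have $F_x(V_{-w})\le\bar e+w$ and $F_x(V_w)\le\bar e$, so \eqref{eq:plus} gives
$$
e_{-w/2}(x)\le\tilde e:=\bar e+\eta w/2+s.
$$
Next, $F_x^*(V_w)+N\le\tilde e+w$ and $F_x^*(V_{-w/2})+N\le\tilde e$. Since $F_x^*(V_{w/2})+N=e_{w/2}(x)+w/2$, inequality \eqref{eq:minus} gives $e_{w/2}(x)\le\bar e+\eta w+2s$. Consequently
$$
P'_{-w/2}+P'_{w/2}\le2(P_{-w}+P_w)+2\eta w|X|.
$$

In these bounds, each old $P_j$ contributes with coefficient at most $4$ at distance $|j|/2$ from zero, and with coefficient at most $8\eta$ at distance $2|j|$. Since $4\cdot2^{-8}+8\eta\cdot2^8=2^{-5}$,
$$
\EE\sum_j|j|^8P'_j\le2^{-5}\sum_j|j|^8P_j
$$
for a widening. For a narrowing, the term $2\eta w(w/2)^8|X|$ is added on the right. Dividing by $(2w)^9$ and $(w/2)^9$, respectively, completes the proof.
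\end{proof}

\begin{proposition}\label{prop:half}
There is a family of at most $N^C$ linear maps $\FF^{2N}\to\FF^N$ such that any two sets of size $q^N$ both have images of density at least $N^{-C}$ under one of these maps.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
A \emph{round} consists of two narrowings followed by a widening, with independent seeds. It turns a $w$-chain into a $(w/2)$-chain, and is defined whenever $w\ge4s$. Start with the $N$-chain $\{E,0\}$ and $\theta=0$, and perform rounds until $w<4s$. There are at most $\log_2N$ rounds, each with at most $|\Omega|^5$ outcomes. For each final chain, fix a linear map $E\to\FF^N$ whose kernel has dimension $N$ and contains $V_w$. These maps form our family.

Suppose that a set $X$ satisfies $\Phi\le\eta|X|$ at the start of a round. By Lemma~\ref{lem:step}, the expected potentials after the three operations are at most
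$$
20\eta|X|,\qquad324\eta|X|,\qquad324\cdot2^{-14}\eta|X|<\eta|X|/16.
$$
The expected number of deleted points is at most $(2(1+20+324)+4)\eta|X|<|X|/16$. By Markov's inequality, with probability at least $3/4$ the new set $X'$ satisfies $|X'|\ge|X|/2$ and $\Phi'\le\eta|X|/2\le\eta|X'|$.

Both given sets have $\Phi=0$ initially. Hence in every round we can choose seeds for which this conclusion holds for both of them. After the last round, trim once more. Each set retains at least $q^N/(2N)$ points, and at most $q^{\theta+w/2}$ of these lie in any coset of $V_w$. Here $w<4s$ and $\theta\le3(2s+2)\log_2N$. Every fibre of the corresponding map is a union of $q^w$ cosets of $V_w$, so it contains at most $N^C$ of the retained points. This completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:proj}, \ref{thm:hole} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
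Let $N$ be a power of two with $d\le N<2d$, and write $\FF^{2N}=\FF^d\oplus E_1\oplus E_2$ with $\dim E_1=N-m$. For each map $\pi$ in Proposition~\ref{prop:half}, the subspace $\pi(E_1)$ has codimension at least $m$ in $\FF^N$. Fix a linear surjection $\pi':\FF^N\to\FF^m$ that vanishes on $\pi(E_1)$, and let $L$ be the restriction of $\pi'\pi$ to $\FF^d$. These maps $L$ form $\calL$.

The sets $A+E_1$ and $B+E_1$ have size $q^N$, so for some $\pi$ both their images have density at least $N^{-C}$. A linear surjection does not decrease density. Since $L(A)=\pi'\pi(A+E_1)$, and likewise for $B$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Fix $0\le m\le d$, and take $\calL$ and $\delta=d^{-C}$ from Theorem~\ref{thm:proj}. Discard the maps whose range has fewer than $\delta q^m$ elements, as they are never used. By Hoeffding's inequality and a union bound, there is a multiset $T$ in $\FF^m$ of size $O(d\delta^{-2})$ on which every nontrivial character has average at most $\delta/2$ in absolute value. Put
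$$
S_m=\bigcup_{L\in\calL}L^{-1}(T).
$$
Then $|S_m|\le|\calL||T|\delta^{-1}q^{d-m}\le d^{C_1}q^{d-m}$ for some $C_1=C_1(q)$.

Let $|A|=|B|=q^m$, and choose $L$ such that $L(A)$ and $L(B)$ have densities $\alpha,\beta\ge\delta$. With convolution normalized by the uniform measure, Fourier inversion and Parseval's identity give
$$
\EE_{y\in T}\,1_{L(A)}*1_{L(B)}(y)\ge\alpha\beta-\tfrac\delta2\sqrt{\alpha\beta}>0.
$$
So $L(a+b)\in T$ for some $a\in A$ and $b\in B$. Hence $\alpha_2(\Cay^+(\Gamma;S_m))<q^m$.

If $t<d^{C_1}$, the theorem is trivial. Otherwise take the least $m\ge0$ with $d^{C_1}q^{d-m}\le t$, and enlarge $S_m$ to a set of size $t$. Then $q^m\le qd^{C_1}n/t$, which completes the proof.
\end{proof}

The last step is the counting argument of Alon~\cite{A07}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C\ge2$ be as in Theorem~\ref{thm:hole}, let $d$ be large, and put $t=\lceil d^Cn^{1/2}\rceil$. Take $S$ from that theorem, and let $S'$ be any set of $t$ elements outside $S$.

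Suppose that $kA$ is disjoint from $S$ and $a\in A$. Then $A+(A+(k-2)a)$ is disjoint from $S$, so $|A|\le d^Cn/t\le n^{1/2}$. There are at most $(n+1)^{\sqrt n}<2^t$ such sets $A$. Therefore one of the $2^t$ sets $\Gamma\setminus(S\cup S'')$ with $S''\subseteq S'$ is not a $k$-fold sumset, and $f_k(\Gamma)<2t$. The lower bound for $k=2$ and odd $q$ is contained in Theorem~\ref{thm:prev}.
\end{proof}

\section{Random symbols in a Latin square}\label{sec:latin}

We follow the covering argument of Alon and Pham~\cite{AP}. Their Fourier approximation is replaced by the matrix multiplicative weights method, in the form used for learning quantum states~\cite{ACHKN}. For sets $A$ of $s$ rows and $B$ of $s$ columns, let $r(z)$ be the number of occurrences of the symbol $z$ in $A\times B$.

\begin{lemma}\label{lem:net}
For every $\varepsilon\in(0,1)$ there is a family of at most $(2n+1)^{2\varepsilon^{-2}\ln(2n)}$ functions on the symbols such that, for all $A$ and $B$, some member $g$ satisfies $\|g-r/s\|_\infty\le\varepsilon$.
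\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $T_z$ be the symmetric $2n\times2n$ adjacency matrix of the perfect matching between rows and columns given by $z$. The unit vector $v=(1_A,1_B)/\sqrt{2s}$ satisfies $v^{\top}T_zv=r(z)/s$. For a symmetric matrix $G$, put $g_G(z)=\tr(T_ze^G)/\tr e^G$.

Start with $G=0$. As long as some $z$ and $\sigma\in\{\pm1\}$ satisfy $\sigma(r(z)/s-g_G(z))>\varepsilon$, add $\sigma\varepsilon T_z$ to $G$. Since $T_z^2$ is the identity, the Golden--Thompson inequality $\tr e^{G+G'}\le\tr(e^Ge^{G'})$ shows that $\ln\tr e^G$ increases by at most
$$
\ln\big(\cosh\varepsilon+\sigma g_G(z)\sinh\varepsilon\big)\le\sigma\varepsilon g_G(z)+\varepsilon^2/2.
$$
So the nonnegative quantity $\ln\tr e^G-v^{\top}Gv$, initially $\ln(2n)$, drops by at least $\varepsilon^2/2$ in each step. The process stops within $2\varepsilon^{-2}\ln(2n)$ steps, and $g_G$ is determined by the chosen symbols and signs.
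\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latin}]
Put $\ell=\lceil\log_2(2n)\rceil$. It suffices to treat the least admissible $s$. Since $r\le s$ and $\sum_zr(z)=s^2$, for every $A,B$ there is a power of two $K\le s$ such that
$$
Z=\{z:s/(2K)<r(z)\le s/K\}
$$
has at least $Ks/\ell$ elements. We find a set $Z'$ with $Z\subseteq Z'\subseteq\{z:r(z)>0\}$ in two ways.

First, apply Lemma~\ref{lem:net} with $\varepsilon=1/(4K)$ and take $Z'=\{z:g(z)>\varepsilon\}$. There are $\exp(O(K^2\ell^2))$ possibilities.

Second, keep each row of $A$ and column of $B$ independently with probability $\min\{1,\sqrt{8K\ell/s}\}$. The cells containing a given symbol lie in distinct rows and columns, so each $z\in Z$ disappears with probability at most $e^{-4\ell}$. Hence some subarray of $A\times B$ with $O(\sqrt{Ks\ell})$ rows and columns contains all of $Z$. Let $Z'$ be its set of symbols. There are $\exp(O(\sqrt{Ks}\,\ell^2))$ possibilities.

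Now $\min\{K^2,\sqrt{Ks}\}\le Ks^{1/3}$, and a given $Z'$ misses $S$ with probability at most $\exp(-pKs/\ell)$. The probability that some $s\times s$ subarray misses $S$ is therefore at most
$$
\sum_K\exp\big(O(Ks^{1/3}\ell^2)-pKs/\ell\big).
$$
This is $o(1)$ once $ps^{2/3}$ exceeds a large constant times $\ell^3$, which completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

Two parts of the problem are not settled here. The first is whether random generators give independence number $\widetilde O(p^{-1})$. Our generating sets are highly structured, and Theorem~\ref{thm:hole} says nothing about this.

The second is Conjecture~\ref{conj:alon} for other groups, in particular for $\ZZ_p$. Progressions are the natural substitute for subspaces there. A proper progression of rank $r$ can have doubling exponential in $r$, so one would want rank $O(\log\log p)$, and we do not see how to implement monotone expanders within that rank. We expect the analogue of Theorem~\ref{thm:proj} to hold even in rank one.

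\begin{conjecture}
There is $C$ such that the following holds for every large prime $p$ and every $1\le t\le p$. There is a family of at most $(\ln p)^C$ arithmetic progressions of length $t$ in $\ZZ_p$ such that every set $A$ of size at least $p/t$ satisfies $|A+P|\ge p/(\ln p)^C$ for some member $P$.
\end{conjecture}

\subsection*{Declaration on the use of generative AI}
This paper, including its proofs, was produced by an AI system.

\end{document}
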